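\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{chunk}[thm]{}

\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fy}{\mathfrak y}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\Db}{\mathsf D^{\mathrm b}}
\newcommand{\Dsg}{\mathsf D_{\mathrm{sg}}}
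\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hh}{H}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\RHom}{\mathsf{RHom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\depth}{\mathsf{depth}}
\DeclareMathOperator{\Tr}{\mathsf{Tr}}
\DeclareMathOperator{\coker}{Coker}

\begin{document}

\title{A Rao correspondence for linkage of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{linkage of modules, Gorenstein ideal, Rao correspondence, Bourbaki sequence, local cohomology}

\begin{abstract}
We classify modules up to even linkage by Gorenstein ideals, in the sense of Martsinkovsky and Strooker. To an unmixed module we attach its core, built from its annihilator and its presentation matrix, and a class in a quotient of a Grothendieck group. Over a generically Gorenstein Cohen-Macaulay local ring with canonical module, these invariants are complete and take all possible values in codimension at least four. The bound drops to three over Gorenstein rings and to two over regular rings. As a consequence, the isomorphism problem for all modules of finite length embeds in the linkage problem for modules with two generators.
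\end{abstract}

\maketitle

\section{Introduction}

Linkage theory has two halves. The first looks for properties that survive a link. Its model is the theorem of Peskine and Szpiro \cite{PS} that, over a Gorenstein ring, a link of a Cohen-Macaulay ideal is Cohen-Macaulay, together with Schenzel's refinement in terms of truncated dualizing complexes \cite{Sc}. The second half asks for a complete set of invariants. Its model is Rao's theorem \cite{Ra}: even linkage classes of curves in $\mathbb P^3$ correspond bijectively to graded modules of finite length, up to shift. See \cite{Ra1,Na} for its extension to codimension two in general.

Yoshino and Isogawa \cite{YI} and Martsinkovsky and Strooker \cite{MS} extended linkage from ideals to modules. We use the definition of \cite{MS}, with links given by ideals whose quotient ring is Gorenstein. (Nagel's module liaison \cite{Na1} is a different relation.) The first half of the theory has been carried over in detail. The behavior of Cohen-Macaulayness, Serre conditions, local cohomology and attached primes is studied in \cite{MS,DS,DS1} and in Sadeghi's paper \cite{Sa}, which is our starting point. Puthenpurakal \cite{Pu} found an invariant of another kind, the endomorphism ring modulo its radical. As far as we know, the second half is missing: no complete set of invariants is available, even for modules of finite length over $k[[x,y]]$. The purpose of this paper is to supply one.

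The answer is easiest to state in finite length. Write $M=F/K$, where $F$ is free of rank $n$ and $K\subseteq\fm F$. Let $\fa$ be the annihilator of $M$, and let $\fb$ be the ideal generated by the coordinates of the elements of $K$. Then $\fa F\subseteq K\subseteq\fb F$, and we put
$$N=\fb/\fa,\qquad V=K/\fa F\subseteq N\otimes_RF.$$
The pair $(N,V)$ is \emph{reduced}: the coordinates of the elements of $V$ generate $N$, and $x\otimes F\subseteq V$ only for $x=0$. Two pairs are isomorphic if they differ by isomorphisms of $N$ and of $F$. We prove the following result (see Corollary \ref{finlen} for a more general case).\\

\textbf{Theorem A.}
{\it Let $R$ be a Gorenstein local ring of dimension at least two, and let $n\geq1$. The assignment $M\mapsto(N,V)$ is a bijection from the even linkage classes of modules of finite length with $n$ minimal generators to the isomorphism classes of reduced pairs in which $N$ has finite length and $F$ has rank $n$. A single link replaces $(N,V)$ by its Matlis dual.}\\

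For $n=1$ there is only one reduced pair. This case is the recent theorem of Somasundaram \cite{So} on $\fm$-primary ideals, proved there for infinite residue fields. For $n\geq2$ the picture is completely different. If $\fa\subseteq\fb$ are $\fm$-primary ideals, the even linkage class of $R/\fa\oplus R/\fb$ records exactly the isomorphism class of $\fb/\fa$, and every module of finite length occurs in this way (Corollary \ref{two}). Linkage classes also vary in continuous families that the invariants mentioned above do not separate (Example \ref{cross}).

In positive dimension, one replaces $\fb$ by its unmixed part and adds to $(N,V)$ Schenzel's truncated dualizing complex $\Delta$ of $R/\fb$, together with a morphism $\delta$ that ties $\Delta$ to $N$. We call the resulting object the \emph{core} of $M$ (Definition \ref{core}). There is one more invariant, the class $\gamma(M)$ of $R/\fa$ in a group $\Gamma^c(R)$. This is the Grothendieck group of modules of codimension at least $c$, modulo the classes of Gorenstein quotient rings of codimension $c$.\\

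\textbf{Theorem B.}
{\it Let $R$ be a generically Gorenstein Cohen-Macaulay local ring with canonical module. Assume that $c\geq4$, or that $c\geq3$ and $R$ is Gorenstein, or that $c\geq2$ and $R$ is regular, and let $c\leq\dim R$. Then two unmixed modules of codimension $c$ are evenly linked if and only if they have isomorphic cores and the same class in $\Gamma^c(R)$. Every core occurs together with every element of $\Gamma^c(R)$.}\\

The group $\Gamma^c(R)$ is zero when $R$ is regular and contains a field, so in that case the core alone classifies. If $R$ is regular and $c=2$, all links are by complete intersections, and Theorem B is the module version of Rao's theorem in its original setting. We do not obtain a classification in the small codimensions excluded by Theorems A and B.

For cyclic modules $N$ is zero, and Theorem B is a statement about Gorenstein liaison of ideals. Our concern is with non-cyclic modules. There it is not enough to link $\fa$ and $\fb$ separately. They have to be moved by the same links, without disturbing the quotient $\fb/\fa$.

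The proof uses several known ideas. The exchange of sections in Bourbaki sequences is adapted from Casanellas and Hartshorne \cite{CH}; see also \cite{HK}. The use of maximal Cohen-Macaulay modules of rank two to produce Gorenstein links is due to Casanellas, Drozd and Hartshorne \cite{CDH}, and is also the method of \cite{So}. The passage from direct summands to Grothendieck groups follows Thomason \cite{Th}, and a lemma on singularity categories with supports follows Orlov \cite{Or}.

Section 2 fixes notation and recalls the background. In Section 3 we define the core and show that it is an invariant. In Section 4 we construct links by means of Bourbaki sequences. In Section 5 we show that every Cohen-Macaulay module is a direct summand of a module filtered by Gorenstein rings. Theorems A and B are proved in Section 6.

\section{Definitions and preliminary results}

From now on $(R,\fm,k)$ is a generically Gorenstein Cohen-Macaulay local ring of dimension $d$ with canonical module $\omega$, and modules are finitely generated. We fix an integer $c$ with $2\leq c\leq d$, and we assume $c\geq3$ if $R$ is not Gorenstein.

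\begin{chunk}\label{unm}\textbf{Unmixed modules and Gorenstein ideals.}
Let $\cM$ be the category of modules whose annihilator has height at least $c$. Let $\cU\subseteq\cM$ consist of the modules all of whose associated primes have height $c$, and let $\cC\subseteq\cU$ consist of the Cohen-Macaulay ones. All three categories contain $0$.

An ideal $G$ is called \emph{Gorenstein} if $R/G$ is a Gorenstein ring. We do not require finite projective dimension. Let $h\leq c$, with $h\geq1$ unless $R$ is Gorenstein. Then every ideal $\fq$ of height at least $c$ contains a Gorenstein ideal of height $h$. If $R$ is Gorenstein, take a regular sequence. Otherwise choose an ideal $\fc\cong\omega$ and a regular element $x\in\fq\cap\fm$. The ideal $x\fc$ is Gorenstein of height one \cite[3.3.18]{BH}, and we add to it a regular sequence on $R/x\fc$.
\end{chunk}

\begin{chunk}\label{link}\textbf{Linkage of modules.} (\cite{MS})
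Modules $M$ and $L$ are \emph{linked by} a Gorenstein ideal $G$ if they are $R/G$--modules with $L\cong\lambda M$ and $M\cong\lambda L$, where $\lambda=\Omega\Tr$ is computed over $R/G$. They are \emph{evenly linked} if they are joined by an even number of such links. By \cite[Theorem 2]{MS}, $M$ is linked by $G$ if and only if it embeds in a free $R/G$--module and has no nonzero free $R/G$--summand. In particular, if $M\neq0$ is linked by an ideal of height $c$, then $M\in\cU$.

Conversely, let $0\neq M=F/K\in\cU$, with $F$ free and $K\subseteq\fm F$. Let $G\subseteq\ann M$ be Gorenstein of height $c$, and put
$$K^\perp=\{\varphi\in F^*\mid\varphi(K)\subseteq G\},\qquad F^*=\Hom_R(F,R).$$
Then $M$ embeds in a free $R/G$--module, so $K^{\perp\perp}=K$. If $G\neq\ann M$, then $M$ has no free summand and is therefore linked by $G$. Whenever $M$ is linked by $G$, we have $\lambda M\cong F^*/K^\perp$ and $K^\perp\subseteq\fm F^*$.
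\end{chunk}

\begin{chunk}\label{dual}\textbf{The deficiency complex.} (\cite{Sc})
The functor $D=\RHom_R(-,\omega)[c]$ is a duality on $\Db(R)$. If $S$ is the quotient by a Gorenstein ideal of height $h$, then $D\cong\RHom_S(-,S)[c-h]$ on $\Db(S)$. For $X\in\cM$ the complex $D(X)$ has no cohomology in negative degrees, and we set
$$X^\dagger=\hh^0(D(X))=\Ext^c_R(X,\omega),\qquad\Delta(X)=\tau_{>0}D(X).$$
The Matlis duals of the cohomology modules of $\Delta(X)$ are the local cohomology modules $\hh^i_\fm(X)$ with $i<d-c$. Thus $\Delta(X)=0$ if and only if $X\in\cC$. If $X\in\cU$, then $\depth X_\fp>0$ at primes of height greater than $c$, so $\ann\hh^i(\Delta(X))$ has height at least $c+i+1$.
\end{chunk}

\begin{chunk}\label{descent}\textbf{Finite diagrams.}
Let $\cD\subseteq\Db(R)$ consist of the complexes with cohomology in $\cM$. By the Artin-Rees lemma, $\Db(\cM)\to\cD$ is an equivalence (see \cite[1.15]{Ke}). An object, a morphism or an equality of morphisms in $\Db(\cM)$ involves only finitely many modules. Hence, by \ref{unm}, every finite commutative diagram in $\cD$ comes from one in $\Db(R/G)$ for some Gorenstein ideal $G$ of height $c$. If $R$ is Gorenstein, $G$ can be taken to be a complete intersection.
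\end{chunk}

\begin{chunk}\label{gamma}\textbf{The group $\Gamma^c(R)$.}
The category $\cC$ is closed under extensions and kernels of surjections. Every module in $\cM$ has a finite resolution by modules in $\cC$, as one sees by taking syzygies over some $R/G$. So $K_0(\cC)=K_0(\cM)$ by the resolution theorem. We put
$$\Gamma^c(R)=K_0(\cM)\big/\big\langle\,[R/G]\mid G\text{ Gorenstein of height }c\,\big\rangle.$$
If $0\to P'\to(R/G)^m\to P\to0$ is exact with $P\in\cC$, then $[P']=-[P]$ in $\Gamma^c(R)$. Hence every element of $\Gamma^c(R)$ is the class of a module in $\cC$.
\end{chunk}

We need a form of the basic element theorem of Eisenbud and Evans \cite{EE} that treats several conditions at once.

\begin{lem}\label{general}
Let $(A,\fn)$ be a Noetherian local ring, let $m\geq1$, and let $p_j\colon Y\to X_j$ be finitely many homomorphisms. Let $r_j\geq1$ and $h_j\leq\min\{\dim A,\,|r_j-m|+1\}$ be integers. Assume that, at every prime of height less than $h_j$, the module $X_j$ is free of rank $r_j$ and $p_j$ is surjective. Then there are $y_1,\dots,y_m\in\fn Y$ such that, for every $j$ and every prime $\fp$ of height less than $h_j$, their images span a subspace of dimension $\min\{m,r_j\}$ in $X_j\otimes k(\fp)$.
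\end{lem}

\begin{proof}
First take for $y_1,\dots,y_m$ generic linear combinations of generators of $Y$, over a polynomial ring $A'=A[s_1,\dots,s_t]$. Let $U_j\subseteq\Spec A$ be the open set where $X_j$ is free of rank $r_j$ and $p_j$ is surjective. Consider the points of $\Spec A'$ that either do not lie over $U_j$ or violate the rank condition for $j$. They form a closed set, defined by an ideal $I_j$. In a fiber over $U_j$, this set has codimension $|r_j-m|+1$. So $I_j$ has height at least $h_j$.

It suffices to specialize $s_t$ to some $\sigma\in\fn$ while keeping all these bounds, and then to repeat with the other variables. The bounds are kept if $s_t-\sigma$ avoids the finitely many minimal primes $\mathfrak P$ of the ideals $I_j$ that have height exactly $h_j$. If $\mathfrak P\supseteq\fn$, then $\mathfrak P=\fn A'$ because $h_j\leq\dim A$, and $\mathfrak P$ contains no $s_t-\sigma$. Choose $u\in\fn$ outside the remaining primes $\mathfrak P$. Each of them contains $s_t-u^e$ for at most one $e\geq1$, so $\sigma=u^e$ works for large $e$.
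\end{proof}

\section{The core of a module}

\begin{dfn}\label{core}
A \emph{core of rank $n\geq1$} is a tuple $(N,V,\Delta,\delta)$, given together with a free module $F$ of rank $n$, that satisfies the following conditions.
\begin{enumerate}[(C1)]
\item $N\in\cU$, and $V$ is a submodule of $N\otimes F$ with $(N\otimes F)/V\in\cU$.
\item The coordinates of the elements of $V$ generate $N$ at every prime of height $c$.
\item If $x\in N$ and $x\otimes F\subseteq V$, then $x=0$.
\item $\Delta\in\Db(R)$ has $\hh^i(\Delta)=0$ for $i\leq0$, the ideal $\ann\hh^i(\Delta)$ has height at least $c+i+1$ for $i>0$, and $\delta\colon D(N)\to\Delta[1]$ is a morphism in $\Db(R)$.
\end{enumerate}
An isomorphism of cores consists of isomorphisms $\nu\colon N\to N'$, $g\colon F\to F'$ and $\kappa\colon\Delta\to\Delta'$ such that $(\nu\otimes g)(V)=V'$ and $\delta'=\kappa[1]\circ\delta\circ D(\nu)$.
\end{dfn}

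Let $N\in\cU$. An \emph{$N$--marked module} is a module $W$ with a given embedding $N\subseteq W$ such that $W/N\in\cU$. The class $\varepsilon_W\colon W/N\to N[1]$ of this extension gives, by dualizing and truncating, a morphism
$$\delta_W\colon D(N)\longrightarrow D(W/N)[1]\longrightarrow\Delta(W/N)[1].$$

Now let $0\neq M=F/K\in\cU$ with $K\subseteq\fm F$, and put $\fa=\ann M$. Let $I$ be the ideal generated by the coordinates of the elements of $K$. Let $\fb$ be the intersection of the primary components of $I$ of height $c$; it is $R$ if there are none. Then $R/\fa$ is marked by $\fb/\fa$. The \emph{core} and the \emph{class} of $M$ are
$$\big(\fb/\fa,\ K/\fa F,\ \Delta(R/\fb),\ \delta_{R/\fa}\big)\qquad\text{and}\qquad\gamma(M)=[R/\fa]\in\Gamma^c(R).$$
Condition (C1) holds because $\fb/\fa\subseteq R/\fa\subseteq M^n$ and $\fb F/K\subseteq M$. Conditions (C2) and (C3) follow from the definitions of $\fb$ and $\fa$, and (C4) follows from \ref{dual}. Up to isomorphism, the core does not depend on the minimal presentation.

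\begin{thm}\label{inv}
Evenly linked nonzero modules in $\cU$ have isomorphic cores and the same class in $\Gamma^c(R)$.
\end{thm}

\begin{proof}
Let $M=F/K$ be linked by $G$ to $L=F^*/K^\perp$. It suffices to compute the core and the class of $M$ from $L$ alone, without reference to $G$. Put $J=\ann L$. Then $J=G:I$, and so $G:J=\fb$: both sides have only components of height $c$, and they agree at the primes of height $c$.

Put $\Omega=(R/J)^\dagger$. The surjection $(R/J)\otimes F^*\to L$ gives an inclusion $L^\dagger\subseteq\Omega\otimes F$. Identify $D$ with $\RHom_{R/G}(-,R/G)$. Since $K=K^{\perp\perp}$, this inclusion becomes $K/GF\subseteq(\fb/G)\otimes F$. The submodule
$$\Omega_0=\{x\in\Omega\mid x\otimes F\subseteq L^\dagger\}$$
becomes $\fa/G$. Therefore
$$N\cong\Omega/\Omega_0,\qquad V\cong L^\dagger/(\Omega_0\otimes F),\qquad\gamma(M)=-[\Omega_0].$$

It remains to treat $\Delta$ and $\delta$. Let $\beta\colon R/J\to\Omega^\dagger\to D(\Omega)$ be induced by the biduality map, and let $\Lambda$ be the cone of $\beta$. The biduality map is injective, so $\Lambda$ has no cohomology in negative degrees. Dualizing $0\to\Omega\to R/G\to R/\fb\to0$ gives a triangle
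$$D(R/\fb)\longrightarrow R/G\longrightarrow D(\Omega)\xrightarrow{\ \partial\ }D(R/\fb)[1],$$
whose middle map is the projection $R/G\to R/J$ followed by $\beta$. The octahedral axiom yields a triangle
$$(J/G)[1]\longrightarrow D(R/\fb)[1]\xrightarrow{\ q\ }\Lambda\longrightarrow(J/G)[2]$$
such that $q\partial$ is the canonical map $D(\Omega)\to\Lambda$. For degree reasons this is a truncation triangle, so $q$ identifies $\Lambda$ with $\Delta(R/\fb)[1]$. The extension $0\to N\to R/\fa\to R/\fb\to0$ is the pushout of $0\to\Omega\to R/G\to R/\fb\to0$ along $\Omega\to N$. Hence $\delta$ is, up to sign, the composite $D(N)\to D(\Omega)\to\Lambda$. This too depends only on $L$.
\end{proof}

An endomorphism $g$ of $F$ preserves $K$ if and only if $1\otimes g$ preserves $V$. The ring of such endomorphisms maps onto $\End_R(M)$, with kernel contained in its radical. So the core determines the invariant of \cite{Pu}.

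We now reverse the construction. An \emph{$N$--marked ideal} is a pair $(\fb,\pi)$, where $R/\fb\in\cU$ and $\pi\colon\fb\to N$ is surjective. We always write $\fa=\ker\pi$, so that $R/\fa$ is an $N$--marked module. Given $V\subseteq N\otimes F$ satisfying (C1)--(C3), let $K\subseteq\fb F$ be the preimage of $V$, and put
$$M(\fb,\pi)=F/K.$$
This is an extension of $(R/\fb)\otimes F$ by $(N\otimes F)/V$, so it lies in $\cU$. Its annihilator is $\fa$, by (C3). If $\fb\neq R$, then $K\subseteq\fm F$, and by (C2) the core of $M(\fb,\pi)$ is $(N,V,\Delta(R/\fb),\delta_{R/\fa})$. Every nonzero module in $\cU$ has the form $M(\fb,\pi)$ for its own $(N,V)$, possibly with $\fb=R$.

\begin{dfn}
Two $N$--marked ideals $(\fb,\pi)$ and $(\fb',\pi')$ are \emph{doubly linked} if there are Gorenstein ideals $G\subsetneq\fa$ and $G'\subsetneq\fa'$ of height $c$ and an isomorphism $\theta\colon\fb/G\to\fb'/G'$ compatible with the maps to $N$. We write $\approx$ for the equivalence relation that this generates on marked ideals with $\fb\neq R$.
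\end{dfn}

\begin{lem}\label{double}
Let $(\fb,\pi)$ and $(\fb',\pi')$ be doubly linked. Then $[R/\fa]=[R/\fa']$ in $\Gamma^c(R)$. Moreover, $M(\fb,\pi)=F/K$ and $M(\fb',\pi')=F/K'$ are evenly linked, provided that $K$ and $K'$ lie in $\fm F$.
\end{lem}

\begin{proof}
The first claim holds because $\theta$ restricts to $\fa/G\cong\fa'/G'$. Next, $\theta\otimes1$ maps $K/GF$ onto $K'/G'F$. A form $\varphi\in F^*$ lies in $K^\perp$ exactly when $1\otimes\varphi\colon(\fb/G)\otimes F\to\fb/G$ vanishes on $K/GF$. So $K^\perp$, computed with $G$, equals $K'^\perp$, computed with $G'$. By \ref{link}, both modules are linked to $F^*/K^\perp$.
\end{proof}

\section{Linkage and Bourbaki sequences}

In this section we fix $N\in\cU$ and a Gorenstein quotient ring $S$ of $R$, of dimension $d-c+2$, over which $N$ is a module. Heights are computed in $S$, and ideals of $S$ are identified with their preimages in $R$. Note that $N$ vanishes at the primes of height at most one.

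We call an $S$--module $X$ \emph{good of rank $r\geq1$} if it has the following properties.
\begin{enumerate}[(a)]
\item $X$ is free of rank $r$ at the primes of height at most one, and some map $\bigwedge^rX\to S$ is an isomorphism at these primes.
\item $\depth X_\fp\geq1$ if $\fp$ has height two, and $\depth X_\fp\geq2$ if $\fp$ has larger height.
\end{enumerate}
The second part of (a) is orientability. In a short exact sequence of modules that are free in height at most one, it passes from any two terms to the third \cite{Br}. So extensions of good modules are good. Suppose that $x_1,\dots,x_i\in X$, with $i<r$, are part of a basis at every prime of height at most one. Then they span a free submodule, and the quotient is good by the depth lemma. The good modules of rank one are, up to isomorphism, $S$ and the unmixed ideals of height two.

A \emph{Bourbaki module} is a good, non-cyclic module $X$ together with a surjection $X\to N$. We denote the kernel by $X_0$. A \emph{Bourbaki sequence} in $X$ is a sequence $x_1,\dots,x_{r-1}\in X_0$ that is part of a basis at every prime of height at most one and has non-cyclic quotient $X/(x_1,\dots,x_{r-1})$. By Lemma \ref{general}, such sequences exist inside $\fm X_0$. The quotient is isomorphic to a proper ideal $\fb$ of height two, and it inherits a surjection $\pi\colon\fb\to N$. We call $(\fb,\pi)$ a \emph{Bourbaki ideal} of $X$. The isomorphism with an ideal is unique up to a unit, and a unit does not change the $\approx$--class of $(\fb,\pi)$.

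All our double links arise in the following way.

\begin{chunk}\label{recipe}
Let $p\colon X\to\fb$ and $p'\colon X\to\fb'$ be surjections onto proper marked ideals, compatible with the maps to $N$. Let $Y\subsetneq X_0$ be a submodule that contains both kernels. If $p(Y)$ and $p'(Y)$ are Gorenstein of height two, then the isomorphisms $\fb/p(Y)\cong X/Y\cong\fb'/p'(Y)$ give a double link. These isomorphisms also show that if one of $p(Y)$ and $p'(Y)$ has height two, then so does the other.
\end{chunk}

\begin{prop}\label{exchange}
Any two Bourbaki ideals of a Bourbaki module $X$ are equivalent under $\approx$.
\end{prop}

\begin{proof}
Let $x_1,\dots,x_{r-1}$ and $x'_1,\dots,x'_{r-1}$ be Bourbaki sequences. We choose $z_1,\dots,z_{r-1}\in\fm X_0$ one at a time, so that $z_1,\dots,z_i,x_{i+1},\dots,x_{r-1}$ and its primed analogue are Bourbaki sequences for every $i$. Suppose that $z_1,\dots,z_{i-1}$ have been chosen, and consider the good module of rank two
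$$\overline X=X/(z_1,\dots,z_{i-1},x_{i+1},\dots,x_{r-1}).$$
By Lemma \ref{general} there is $z_i\in\fm X_0$ that is part of a basis of $\overline X$ in height at most one and generates $\overline X/Sx_i$ at the minimal primes. We may require the same for the primed sequence. Since $z_i\in\fm X$, the module $\overline X/Sz_i$ is not cyclic. So we obtain Bourbaki sequences again.

We claim that $\fb=\overline X/Sx_i$ and $\fb'=\overline X/Sz_i$ are doubly linked. The image $g\in\fm\fa$ of $z_i$ in $\fb$ is a regular element. Choose $u\in\fm\fa$ such that $(g,u)$ has height two, and lift it to $y\in\overline X_0$. Let $Y$ be generated by $x_i$, $z_i$ and $y$. Its image in $\fb$ is $(g,u)\neq\fa$, and its image in $\fb'$ is also generated by two elements. So both images are complete intersections, and \ref{recipe} proves the claim.

It follows that both given Bourbaki ideals are equivalent to the one defined by $z_1,\dots,z_{r-1}$.
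\end{proof}

We write $\langle X\rangle$ for the $\approx$--class of the Bourbaki ideals of $X$.

\begin{prop}\label{ranktwo}
Let $0\to E\to X'\to X\to0$ be exact, where $X$ is a Bourbaki module and $X'$ is given the composite map to $N$. Assume that $E$ is free, or that $E$ is a good maximal Cohen-Macaulay module of rank two. Then $\langle X'\rangle=\langle X\rangle$.
\end{prop}

\begin{proof}
If $E$ is free, then a basis of $E$ and lifts of a Bourbaki sequence in $X$ together form a Bourbaki sequence in $X'$ with the same quotient.

In the second case, we factor out a Bourbaki sequence in $X$ and its lifts in $X'$. By the first case, we may thus assume that $X=\fb$ is a proper marked ideal and that $X'$ has rank three. By Lemma \ref{general}, there is a Bourbaki sequence $y_1,y_2\in\fm X'_0$ whose images $g_1,g_2\in\fm\fa$ generate an ideal of height two. Let $p'\colon X'\to\fb'$ be the quotient by $y_1$ and $y_2$, and put $Y=E+Sy_1+Sy_2$. The image of $Y$ in $\fb$ is the complete intersection $(g_1,g_2)\neq\fa$. Its image in $\fb'$ is $G'=p'(E)$, which has height two by \ref{recipe}.

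The intersection $E\cap(Sy_1+Sy_2)$ is the module of relations on $g_1,g_2$, so it is isomorphic to $S$. Hence there is an exact sequence
\begin{equation}\tag{\ref{ranktwo}.1}
0\longrightarrow S\longrightarrow E\longrightarrow G'\longrightarrow0.
\end{equation}
By the depth lemma, $S/G'$ is Cohen-Macaulay. As $\Ext^1_S(E,S)=0$, the sequence (\ref{ranktwo}.1) shows that its canonical module $\Ext^1_S(G',S)$ is cyclic. So $G'$ is Gorenstein, and \ref{recipe} applies.
\end{proof}

Let $W$ be an $N$--marked module over $S$. Choose a surjection $S^r\to W$ with $r\geq2$, and let $X\subseteq S^r$ be the preimage of $N$. Since $S^r/X\cong W/N\in\cU$, this is a Bourbaki module, and we set $\langle W\rangle=\langle X\rangle$. Enlarging the generating set of $W$ adds to $X$ a free summand that maps to zero in $N$. So $\langle W\rangle$ is well defined, by Proposition \ref{ranktwo}. If $(\fb,\pi)$ is a proper marked ideal of $S$, then $\langle S/\fa\rangle$ is the class of $(\fb,\pi)$, because we can take $X=\fb\oplus S$.

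\begin{dfn}\label{adm}
A homomorphism $W'\to W$ of $N$--marked modules is \emph{admissible} if it is surjective, is the identity on $N$, and induces an isomorphism $\Delta(W/N)\to\Delta(W'/N)$. A module is \emph{Gorenstein filtered} if it has a finite filtration whose factors have the form $R/G$, with $G$ Gorenstein of height $c$ in $R$.
\end{dfn}

Let $P$ be the kernel of a surjection $W'\to W$ that is the identity on $N$. It is also the kernel of $W'/N\to W/N$. By the long exact sequence of $\Ext$, the surjection is admissible if and only if $P\in\cC$ and $(W'/N)^\dagger\to P^\dagger$ is surjective.

\begin{thm}\label{remove}
Let $W'\to W$ be an admissible homomorphism of $N$--marked $S$--modules whose kernel $P$ is Gorenstein filtered. Then $\langle W'\rangle=\langle W\rangle$.
\end{thm}

\begin{proof}
We may assume $P\neq0$. Let $P_1\cong S/G$ be the first step of the filtration. Then $W'/P_1$ is an $N$--marked module. As $P/P_1\in\cC$, the map $P^\dagger\to P_1^\dagger$ is surjective. So $W'\to W'/P_1$ is admissible, and hence so is $W'/P_1\to W$. By induction we may assume $P=S/G$.

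Choose a surjection $S^r\to W$ with $r\geq2$ and lift it to $W'$. Together with $S\to P$, this gives a surjection $S\oplus S^r\to W'$. The corresponding Bourbaki modules form an exact sequence $0\to G\to X'\to X\to0$, compatible with the maps to $N$. The restriction map
$$\Ext^1_S(X',S)\longrightarrow\Ext^1_S(G,S)$$
is identified with $(W'/N)^\dagger\to P^\dagger$. So it is surjective, and its target is cyclic. Choose an extension $0\to S\to X''\to X'\to0$ that restricts to a generator $0\to S\to E\to G\to0$. Then $E$ is good of rank two and $\Ext^i_S(E,S)=0$ for all $i>0$, so $E$ is maximal Cohen-Macaulay. Since $X''/E\cong X$, Proposition \ref{ranktwo} gives $\langle X'\rangle=\langle X''\rangle=\langle X\rangle$.
\end{proof}

\section{Gorenstein filtrations of Cohen-Macaulay modules}

Let $\cT\subseteq\cC$ be the class of Gorenstein filtered modules, and let $\cT^+$ be the class of their direct summands. Both classes are closed under extensions; for $\cT^+$, add complements to the two end terms. In order to apply Theorem \ref{remove}, we show that $\cT^+=\cC$. We begin with modules of finite projective dimension.

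\begin{lem}\label{perfect}
Let $P$ be a perfect module of grade $h$ that is annihilated by a regular sequence $a_1,\dots,a_h$. Then $P$ is a direct summand of a module with a finite filtration whose factors are isomorphic to $R/(a_1,\dots,a_h)$.
\end{lem}

\begin{proof}
We use induction on $h$. If $h=0$, then $P$ is free. Let $h>0$, and put $R'=R/(a_1,\dots,a_{h-1})$ and $a=a_h$. Write $P=L/Z$ with $L$ free over $R'$. Then $Z$ is perfect of grade $h-1$, and $aL\subseteq Z$. Put
$$\widetilde P=(L\oplus Z)\big/\{(al+z,\,az)\mid l\in L,\ z\in Z\}.$$
The map $\widetilde P\to P$ induced by $(l,z)\mapsto l$ has a section, induced by $l\mapsto(l,al)$. Since $a$ is regular on $Z$, there is an exact sequence
$$0\longrightarrow L/aL\longrightarrow\widetilde P\longrightarrow Z/aZ\longrightarrow0.$$
By induction, some module $Z\oplus Z'$ is filtered by copies of $R'$. Then $\widetilde P\oplus Z'/aZ'$ is filtered by copies of $R'/aR'$.
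\end{proof}

For a Gorenstein local ring $A$, let $\Dsg(A)$ be the quotient of $\Db(A)$ by the perfect complexes. It is equivalent to the stable category of maximal Cohen-Macaulay $A$--modules \cite{Bu}.

\begin{lem}\label{retract}
Assume that $R$ is Gorenstein and $c\geq3$. Every $P\in\cC$ is a direct summand in $\Dsg(R)$ of $R/G$, for some Gorenstein ideal $G$ of height $c$.
\end{lem}

\begin{proof}
Let $A$ be the quotient of $R$ by a regular sequence of length $c-3$ in $\ann P$. Then $P$ vanishes at the primes of $A$ of height at most two. Take a maximal Cohen-Macaulay approximation \cite{AB}
$$0\longrightarrow Y\longrightarrow Z\longrightarrow\Omega_AP\longrightarrow0,$$
so that $Y$ has finite projective dimension over $A$. Then $Z$ is orientable, and it is free of constant rank $r$ in height at most two. After adding a free summand, we may assume $r\geq3$.

We apply Lemma \ref{general} twice. First we factor out $r-2$ elements of $\fm Z$ that are part of a basis in height at most two. Then we factor out one more element of $\fm Z$ that is part of a basis of the quotient in height at most one. As in Section 4, the result is isomorphic to a proper ideal $\fk$ of height two. By the depth lemma, $B=A/\fk$ is Cohen-Macaulay. The ideal $\fk$ is generated by two elements at every prime of height two, so $B$ is generically Gorenstein. In $\Dsg(A)$ we have $B\cong Z[1]\cong P$.

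The stable endomorphism module of $Z$ is supported in height at least three. So some $B$--regular element $a\in\fm$ acts as zero on $B$ in $\Dsg(A)$. Identify $\omega_B$ with an ideal of $B$. The cokernel of $a\colon\omega_B\to B$ is a Gorenstein ring $R/G$ of dimension $d-c$ \cite[3.3.18]{BH}. This map is zero in $\Dsg(A)$, so $R/G\cong P\oplus\omega_B[1]$ there. As $A$ has finite projective dimension over $R$, the same holds in $\Dsg(R)$.
\end{proof}

\begin{thm}\label{dense}
The equality $\cT^+=\cC$ holds in each of the following cases.
\begin{enumerate}[\rm(i)]
\item $c=d$.
\item $R$ is regular.
\item $R$ is Gorenstein and $c\geq3$.
\item $c\geq4$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $P\in\cC$. In case (i), $P$ is filtered by copies of $k$. Case (ii) is Lemma \ref{perfect}. In case (iv), $P$ is a module over the quotient of $R$ by a Gorenstein ideal of height one (see \ref{unm}), and we apply case (iii) to that ring.

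It remains to prove (iii). Let $G$ be as in Lemma \ref{retract}, and let $\cP\subseteq\cD$ be the thick subcategory of perfect complexes. By \ref{descent}, every object of $\cD$ is a complex over a quotient $Q$ of $R$ by a regular sequence of length $c$. A morphism to it from a perfect $R$--complex $L$ then factors through $L\otimes_R^{\mathbf L}Q\in\cP$. By Verdier's criterion \cite[II.2.3.1]{Ve}, the functor $\cD/\cP\to\Dsg(R)$ is fully faithful; compare \cite{Or}. So $P$ is a direct summand of $R/G$ in $\cD/\cP$.

Write the inclusion and the retraction as fractions. We obtain morphisms
$$P\xleftarrow{\ t\ }P'\xrightarrow{\ \alpha\ }R/G\xrightarrow{\ \beta\ }P''$$
in $\cD$ such that $t$ and $\beta\alpha$ have perfect cones. By \ref{descent}, we may take them in $\Db(Q)$ for a ring $Q$ as above.

Let $\cK$ be the class of objects of $\Db(Q)$ that are isomorphic in $\Dsg(Q)$ to a maximal Cohen-Macaulay $Q$--module lying in $\cT^+$. Since $Q\in\cT$, membership of such a module in $\cT^+$ depends only on its stable isomorphism class. Triangles in the stable category come from short exact sequences. So $\cK$ is closed under extensions and direct summands. It contains $R/G$. It also contains every complex that is perfect over $R$: the maximal Cohen-Macaulay representative of such a complex is again perfect over $R$, and Lemma \ref{perfect} applies.

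Form the triangles
$$C\xrightarrow{\ j\ }P'\xrightarrow{\ \beta\alpha\ }P''\xrightarrow{\ w\ }C[1],\qquad C\xrightarrow{\ j'\ }C'\longrightarrow R/G\xrightarrow{\ w\beta\ }C[1].$$
Then $C$ and $C'$ lie in $\cK$. Complete $(1_C,\beta)$ to a morphism from the second triangle to the first, with middle component $\rho\colon C'\to P'$. Since $w\beta\alpha=0$, the morphism $\alpha$ lifts to $\alpha'\colon P'\to C'$. We have $\beta\alpha(\rho\alpha'-1)=0$, so $\rho\alpha'-1=jv$ for some $v\colon P'\to C$. Then $\rho(\alpha'-j'v)=1$. Thus $P'$ is a direct summand of $C'$, and $P'\in\cK$. The cone of $t$ lies in $\cK$ as well. Hence $P\in\cK$, that is, $P\in\cT^+$.
\end{proof}

The next step is the argument that Thomason \cite{Th} used for dense subcategories.

\begin{cor}\label{complement}
Assume that $\cT^+=\cC$. If $P_1,P_2\in\cC$ have the same class in $\Gamma^c(R)$, then there is $P\in\cC$ such that $P_1\oplus P$ and $P_2\oplus P$ are both Gorenstein filtered.
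\end{cor}

\begin{proof}
Write $P_1\equiv P_2$ if such a module $P$ exists. This relation is reflexive by assumption, and it is symmetric and compatible with direct sums. If $P$ works for $(P_1,P_2)$ and $P'$ works for $(P_2,P_3)$, then $P\oplus P_2\oplus P'$ works for $(P_1,P_3)$. So $\cC/{\equiv}$ is a monoid in which the modules of $\cT$ are zero. It is a group because $\cT^+=\cC$.

Let $0\to A\to B\to C\to0$ be exact in $\cC$, and choose $A'$ and $C'$ with $A\oplus A'\in\cT$ and $C\oplus C'\in\cT$. Then $B\oplus A'\oplus C'\in\cT$, so $B\equiv A\oplus C$. Hence $\cC\to\cC/{\equiv}$ factors through $K_0(\cC)$, and therefore through $\Gamma^c(R)$.
\end{proof}

\section{The classification of linked modules}

We first show that marked modules with the same $(\Delta,\delta)$ have a common admissible cover.

\begin{lem}\label{roof}
Let $N\in\cU$, and let $(\Delta,\delta)$ satisfy {\rm(C4)}. Let $W_1,\dots,W_s$, where $s\geq0$, be $N$--marked modules with $(\Delta(W_i/N),\delta_{W_i})\cong(\Delta,\delta)$. Then there are an $N$--marked module $W$ with $(\Delta(W/N),\delta_W)\cong(\Delta,\delta)$ and admissible homomorphisms $W\to W_i$.
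\end{lem}

\begin{proof}
Put $T=D(\Delta)\in\cD$. The module $\hh^j(T)$ is filtered by subquotients of the modules $\Ext^{c+i+j}_R(\hh^i(\Delta),\omega)$. By (C4), it vanishes for $j\leq0$. Dualizing $\delta$ and the truncation maps $D(W_i/N)\to\Delta$ gives morphisms
$$\eta\colon T\to N[1],\qquad t_i\colon T\to W_i/N,\qquad\text{with }\ \varepsilon_{W_i}t_i=\eta.$$
By \ref{descent}, we may assume that the modules $W_i$, these morphisms and these equalities are all defined over a Gorenstein quotient $Q$ of $R$ of dimension $d-c$.

Represent $T$ by a bounded above complex $L$ of finitely generated free $Q$--modules, and put $B=\coker(L^{-1}\to L^0)$. Then $B$ embeds in $L^1$, so $B\in\cU$. There is a triangle $L^{\geq1}\to T\xrightarrow{\tau}B\to L^{\geq1}[1]$. For every $Q$--module $Y$ and every $j\geq0$, there is no nonzero morphism $L^{\geq1}\to Y[j]$. Hence the map
\begin{equation}\tag{\ref{roof}.1}
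\tau^*\colon\Ext^j_Q(B,Y)\longrightarrow\Hom_{\Db(Q)}(T,Y[j])
\end{equation}
is surjective for $j=0$ and bijective for $j>0$.

Taking $Y=Q$ in (\ref{roof}.1), we see that $\tau$ identifies $\Delta(B)$ with $\Delta$. Taking $Y=N$, we get a unique $\varepsilon\in\Ext^1_Q(B,N)$ with $\varepsilon\tau=\eta$. The corresponding extension $W_0$ of $B$ by $N$ is an $N$--marked module with invariants $(\Delta,\delta)$.

Taking $Y=W_i/N$, we get $\varphi_i\colon B\to W_i/N$ with $\varphi_i\tau=t_i$. By uniqueness, $\varepsilon_{W_i}\varphi_i=\varepsilon$. So $\varphi_i$ lifts to a map $W_0\to W_i$ that is the identity on $N$. Both $D(\tau)$ and $D(t_i)$ are isomorphisms on cohomology in positive degrees, so $\varphi_i$ induces an isomorphism $\Delta(W_i/N)\to\Delta(B)$. Finally, put $W=W_0\oplus Q^m$ with $m$ large, and extend the maps $W_0\to W_i$ to surjections.
\end{proof}

The following theorem contains Theorem B.

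\begin{thm}\label{main}
Assume that we are in one of the cases of Theorem \ref{dense}, and let $n\geq1$. Taking the core and the class gives a bijection
$$\left\{\begin{array}{c}\text{even linkage classes of modules}\\ \text{in $\cU$ with $n$ minimal generators}\end{array}\right\}\longrightarrow\left\{\begin{array}{c}\text{isomorphism classes}\\ \text{of cores of rank $n$}\end{array}\right\}\times\Gamma^c(R).$$
\end{thm}

\begin{proof}
The map is well defined by Theorem \ref{inv}.

\emph{Injectivity.} We first show that every even linkage class contains a module with $\fb\neq R$. Suppose that $M=M(R,\pi)$. Choose a Gorenstein ideal $G_0\subseteq\fm\fa$ of height $c-1$ and an element $b\in\fm\fa$ that is regular on $R/G_0$. Put $G=(G_0,b)$ and $G'=(G_0,b^2)$. Multiplication by $b$ is an isomorphism $R/G\to G/G'$, and it transports $\pi$ to a surjection $\pi'\colon G\to N$. By Lemma \ref{double}, $M$ is evenly linked to $M(G,\pi')$.

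Now let $M_1$ and $M_2$ have isomorphic cores and the same class. By the previous paragraph and Theorem \ref{inv}, we may write $M_i\cong M(\fb_i,\pi_i)$ with $\fb_i\neq R$ and with the same pair $(N,V)$, in such a way that the marked modules $W_i=R/\fa_i$ have isomorphic $(\Delta,\delta)$. Lemma \ref{roof} gives admissible maps $W\to W_i$, with kernels $P_i\in\cC$. In $\Gamma^c(R)$ we have
$$[P_1]=[W]-\gamma(M_1)=[W]-\gamma(M_2)=[P_2].$$
By Theorem \ref{dense} and Corollary \ref{complement}, there is $P\in\cC$ such that both modules $P_i\oplus P$ are Gorenstein filtered. They are the kernels of the admissible maps $W\oplus P\to W_i$.

By \ref{unm}, $W\oplus P$ is a module over a Gorenstein quotient $S$ of $R$ of dimension $d-c+2$. Theorem \ref{remove} now gives
$$\langle W_1\rangle=\langle W\oplus P\rangle=\langle W_2\rangle.$$
This means that $(\fb_1,\pi_1)\approx(\fb_2,\pi_2)$. By Lemma \ref{double}, $M_1$ and $M_2$ are evenly linked.

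\emph{Surjectivity.} Let a core $(N,V,\Delta,\delta)$ and an element $\gamma\in\Gamma^c(R)$ be given. Lemma \ref{roof}, with $s=0$, gives an $N$--marked module $W$ with invariants $(\Delta,\delta)$. Adding a summand from $\cC$ does not change them. So by \ref{gamma} we may assume $[W]=\gamma$.

Choose $S$ as above for $W$, and a surjection $S^r\to W$ with $r\geq2$. Let $X\subseteq S^r$ be the preimage of $N$, and choose a Bourbaki sequence in $\fm X_0$. Since $X$ and $S^r$ agree in height at most one, this is also a Bourbaki sequence in $S^r$, regarded as a Bourbaki module for the zero marking. Factoring it out of $X_0\subseteq X\subseteq S^r$ gives proper ideals $\fa\subseteq\fb\subseteq\fy$ of $S$ with $\fb/\fa\cong N$, and an exact sequence
\begin{equation}\tag{\ref{main}.1}
0\longrightarrow W\longrightarrow S/\fa\longrightarrow S/\fy\longrightarrow0
\end{equation}
whose first map is the identity on $N$.

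The ideal $\fy$ has height two and projective dimension one over $S$, so $S/\fy\in\cC$. Hence $W/N\to S/\fb$ induces an isomorphism of deficiency complexes, and $S/\fa$ has the invariants $(\Delta,\delta)$. By Proposition \ref{ranktwo}, $\fy$ is equivalent under $\approx$ to a Bourbaki ideal of $S^2$, which is a complete intersection in $S$. So $[S/\fy]=0$ by Lemma \ref{double}, and $[S/\fa]=\gamma$ by (\ref{main}.1). If $\pi\colon\fb\to N$ is the induced surjection, then $M(\fb,\pi)$ has the required core and class.
\end{proof}

\begin{cor}\label{regular}
Let $R$ be a regular local ring containing a field, and let $2\leq c\leq d$. Then the even linkage classes of nonzero unmixed modules of codimension $c$ correspond bijectively to the isomorphism classes of cores.
\end{cor}

\begin{proof}
We must show that $\Gamma^c(R)=0$. Gersten's conjecture holds for $R$ \cite{Qu,Pa}. In particular, $K_0(\cM)$ maps to zero in the Grothendieck group of modules of codimension at least $c-1$. By the localization sequence \cite{Qu}, the boundary map $\partial\colon\bigoplus k(\fp)^\times\to K_0(\cM)$ is surjective, where $\fp$ runs over the primes of height $c-1$.

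Let $a\in k(\fp)^\times$. Let $A$ be the quotient of $R$ by a regular sequence of length $c-1$ in $\fp$ that generates $\fp R_\fp$. Consider the unit of the total ring of fractions of $A$ that equals $a$ at $\fp$ and $1$ at the other minimal primes. Write it as $u/v$ with $u$ and $v$ regular in $A$. Then $\partial(a)=\pm([A/uA]-[A/vA])$, which is zero in $\Gamma^c(R)$.
\end{proof}

We turn to Theorem A. Let $(-)^\vee$ denote the Matlis dual. The \emph{dual} of a reduced pair $(N,V)$ is $(N^\vee,V^\perp)$, where $V^\perp\subseteq N^\vee\otimes F^*$ is the annihilator of $V$.

\begin{cor}\label{finlen}
Assume that $d\geq3$, or that $d=2$ and $R$ is Gorenstein. Then $M\mapsto(N,V)$ is a bijection from the even linkage classes of nonzero modules of finite length to the isomorphism classes of reduced pairs of finite length. Two such modules are joined by an odd number of links if and only if the pair of one is isomorphic to the dual of the pair of the other.
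\end{cor}

\begin{proof}
Take $c=d$. Condition (C4) forces $\Delta=0$, so a core is just a reduced pair. The group $K_0(\cM)$ is generated by $[R/\fm]$, so $\Gamma^d(R)=0$. The first assertion now follows from Theorem \ref{main}.

Let $M=F/K$ be linked by $G$ to $L$. By the proof of Theorem \ref{inv}, applied to both $M$ and $L$, the two ideals attached to $L$ are $G:\fb\subseteq G:\fa$. Since $R/G$ is Artinian and Gorenstein, multiplication gives a perfect pairing
$$(\fb/\fa)\times\big((G:\fa)/(G:\fb)\big)\longrightarrow R/G.$$
Under this pairing, $K^\perp/(G:\fb)F^*$ is the annihilator of $K/\fa F$. So the pair of $L$ is dual to the pair of $M$, and the second assertion follows from the first.
\end{proof}

\begin{cor}\label{two}
Let $R$ be as in Corollary \ref{finlen}, and let $\fa\subseteq\fb$ and $\fa'\subseteq\fb'$ be $\fm$-primary ideals. Then $R/\fa\oplus R/\fb$ and $R/\fa'\oplus R/\fb'$ are evenly linked if and only if $\fb/\fa\cong\fb'/\fa'$. Every module of finite length is isomorphic to such a quotient $\fb/\fa$.
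\end{cor}

\begin{proof}
The pair of $R/\fa\oplus R/\fb$ is $(N,0\oplus N)$ with $N=\fb/\fa$, so the first assertion follows from Corollary \ref{finlen}. For any $N$ of finite length the pair $(N,0\oplus N)$ is reduced, so it is the pair of some module. This gives the second assertion.
\end{proof}

We close with a family of modules that only the core separates.

\begin{ex}\label{cross}
Let $R=k[[x,y]]$ with $k$ infinite, and let $\Sigma=\{\ell_1,\dots,\ell_4\}$ be four distinct points of the projective line of linear forms. Put
$$M_\Sigma=\bigoplus_{j=1}^4R/\big((\ell_j)+\fm^2\big).$$
Each summand is a complete intersection of length two. All the modules $M_\Sigma$ are Cohen-Macaulay, and they have the same length, the same Betti numbers and the same endomorphism ring modulo the radical.

Here $N=\fm/\fm^2$, and $V$ is spanned by the tensors $\ell_j\otimes e_j$, where $e_1,\dots,e_4$ is the basis of $F$. Up to scalars, these are the only tensors of rank one in $V$. So the pair determines $\Sigma$ up to projective equivalence, and conversely. The dual pair is given by the four points $\ell_j^\perp$ of the dual line, which are projectively equivalent to $\Sigma$. By Corollary \ref{finlen}, $M_\Sigma$ and $M_{\Sigma'}$ lie in the same linkage class if and only if $\Sigma$ and $\Sigma'$ have the same cross ratio, for suitable orderings.
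\end{ex}

\begin{thebibliography}{99}

\bibitem{AB}
M. Auslander and R.-O. Buchweitz, \emph{The homological theory of maximal Cohen-Macaulay approximations}, M\'em. Soc. Math. France 38 (1989), 5--37.

\bibitem{Br}
W. Bruns, \emph{Orientations and multiplicative structures of resolutions}, J. Reine Angew. Math. 364 (1986), 171--176.

\bibitem{BH}
W. Bruns and J. Herzog, \emph{Cohen-Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{Bu}
R.-O. Buchweitz, \emph{Maximal Cohen-Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem{CDH}
M. Casanellas, E. Drozd and R. Hartshorne, \emph{Gorenstein liaison and ACM sheaves}, J. Reine Angew. Math. 584 (2005), 149--171.

\bibitem{CH}
M. Casanellas and R. Hartshorne, \emph{Gorenstein biliaison and ACM sheaves}, J. Algebra 278 (2004), 314--341.

\bibitem{DS}
M. T. Dibaei and A. Sadeghi, \emph{Linkage of finite Gorenstein dimension modules}, J. Algebra 376 (2013), 261--278.

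\bibitem{DS1}
M. T. Dibaei and A. Sadeghi, \emph{Linkage of modules and the Serre conditions}, J. Pure Appl. Algebra 219 (2015), 4458--4478.

\bibitem{EE}
D. Eisenbud and E. G. Evans, \emph{Generating modules efficiently: theorems from algebraic $K$-theory}, J. Algebra 27 (1973), 278--305.

\bibitem{HK}
J. Herzog and M. K\"uhl, \emph{Maximal Cohen-Macaulay modules over Gorenstein rings and Bourbaki-sequences}, Adv. Stud. Pure Math. 11 (1987), 65--92.

\bibitem{Ke}
B. Keller, \emph{On the cyclic homology of exact categories}, J. Pure Appl. Algebra 136 (1999), 1--56.

\bibitem{MS}
A. Martsinkovsky and J. R. Strooker, \emph{Linkage of modules}, J. Algebra 271 (2004), 587--626.

\bibitem{Na}
U. Nagel, \emph{Even liaison classes generated by Gorenstein linkage}, J. Algebra 209 (1998), 543--584.

\bibitem{Na1}
U. Nagel, \emph{Liaison classes of modules}, J. Algebra 284 (2005), 236--272.

\bibitem{Or}
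D. Orlov, \emph{Formal completions and idempotent completions of triangulated categories of singularities}, Adv. Math. 226 (2011), 206--217.

\bibitem{Pa}
I. A. Panin, \emph{The equicharacteristic case of the Gersten conjecture}, Proc. Steklov Inst. Math. 241 (2003), 154--163.

\bibitem{PS}
C. Peskine and L. Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques. I}, Invent. Math. 26 (1974), 271--302.

\bibitem{Pu}
T. J. Puthenpurakal, \emph{Invariants of linkage of modules}, arXiv:1512.05105.

\bibitem{Qu}
D. Quillen, \emph{Higher algebraic $K$-theory. I}, Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem{Ra}
A. P. Rao, \emph{Liaison among curves in $\mathbb P^3$}, Invent. Math. 50 (1979), 205--217.

\bibitem{Ra1}
A. P. Rao, \emph{Liaison equivalence classes}, Math. Ann. 258 (1981), 169--173.

\bibitem{Sa}
A. Sadeghi, \emph{Notes on linkage of modules}, arXiv:1803.05746.

\bibitem{Sc}
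P. Schenzel, \emph{Notes on liaison and duality}, J. Math. Kyoto Univ. 22 (1982/83), 485--498.

\bibitem{So}
S. Somasundaram, \emph{Gorenstein linkage of ideals and doubly layered filtrations of MCM modules}, arXiv:2611.21901.

\bibitem{Th}
R. W. Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. 105 (1997), 1--27.

\bibitem{Ve}
J.-L. Verdier, \emph{Des cat\'egories d\'eriv\'ees des cat\'egories ab\'eliennes}, Ast\'erisque 239 (1996).

\bibitem{YI}
Y. Yoshino and S. Isogawa, \emph{Linkage of Cohen-Macaulay modules over a Gorenstein ring}, J. Pure Appl. Algebra 149 (2000), 305--318.

\end{thebibliography}

\end{document}
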